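\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Control regions for superlinear heat equations]
{A necessary and sufficient condition on the control region for global
controllability of superlinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
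For heat equations with power nonlinearities, an internal control may be unable
to prevent blow-up, or to reach a dense set of states, when the control region
misses a ball. We determine which measurable regions are free of these
obstructions. All equations with growth at most $|y|^p$ are globally
approximately controllable, in every time, if and only if no nonzero compactly
supported $W^{2,p'}$ function vanishes on the region. For all $C^1$
nonlinearities at once, the condition is that no nonzero $H^1_0$ function
vanishes on it. For open regions the same conditions characterize exact
controllability to trajectories. In particular, one open set of arbitrarily
small volume controls every semilinear heat equation. For a general region we
identify the largest set that gives the same reachable states up to closure.
\end{abstract}
\maketitle

\section{Introduction}
We study the controlled heat equation
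\begin{equation}\label{sys}
 \partial_ty-\Delta y=f(y)+1_\omega v,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0,
\end{equation}
for $t\in(0,T)$, in a bounded connected open set $\Omega\subset\R^d$ with smooth
boundary. The nonlinearity $f\in C^1(\R)$, the initial state
$y_0\in L^\infty(\Omega)$ and the measurable region $\omega\subset\Omega$ are
given. The control $v\in L^\infty((0,T)\times\Omega)$ is at our disposal.
Solutions are bounded mild solutions. They are unique, but they may blow up.

Let $\cR_f(\omega;T,y_0)$ be the set of states $y(T)$ given by those controls for
which the solution exists on $[0,T]$. It is a possibly empty subset of the space
$C_0(\Omega)$ of continuous functions on $\overline\Omega$ vanishing on
$\partial\Omega$, which carries the maximum norm.

\begin{definition}
System~\eqref{sys} is \emph{globally approximately controllable} if
$\cR_f(\omega;T,y_0)$ is dense in $C_0(\Omega)$ for all $T>0$ and all $y_0$. It is
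\emph{globally controllable to trajectories} if
$\widehat y(T)\in\cR_f(\omega;T,y_0)$ for all $T>0$, all $y_0$, and every
solution $\widehat y$ on $[0,T]$, with any initial state and any control on
$\omega$.
\end{definition}

If $f(0)=0$, the second property includes null controllability in arbitrarily
small time. Both properties are trivial for $\omega=\Omega$. For strongly
superlinear $f$, both can fail as soon as
$\Omega\setminus\overline\omega\ne\emptyset$. Our task is to find the exact
dividing line.

\subsection{The main result}
For power growth, and for unrestricted growth, the answer is as follows. Here
$p'=p/(p-1)$.

\begin{mainresult}
Let $\omega\subset\Omega$ be measurable. For $p>1$ the following are equivalent.
\begin{enumerate}
\item No nonzero $\psi\in W^{2,p'}(\Omega)$ with compact support vanishes a.e.\ on $\omega$.
\item System~\eqref{sys} is globally approximately controllable for every $f$ with $|f(s)|\le C(1+|s|^p)$.
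\item It is globally approximately controllable for $f(s)=-|s|^{p-1}s$.
\item For $f(s)=|s|^p$, blow-up before any given time can be prevented for every $y_0$.
\end{enumerate}
Further, \eqref{sys} is globally approximately controllable for every
$f\in C^1(\R)$ if and only if no nonzero function of $H^1_0(\Omega)$ vanishes
a.e.\ on $\omega$. If $\omega$ has nonempty interior, all these statements remain
true with controllability to trajectories in place of approximate
controllability.
\end{mainresult}

This is contained in Theorems~\ref{T:global} and~\ref{T:all}. They follow from
Theorem~\ref{T:main}, which applies to every region and to growth as fast as we
wish. It associates to $\omega$ a hull $\omega^P\supset\omega$, and states that
controls on $\omega$ can imitate controls on $\omega^P$, but in general on no
larger set.

\subsection{Motivation}
A control spread over many small pieces of $\omega$ looks, on average, like a
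control acting everywhere. However, the state then has tall spikes on these
pieces. A superlinear term can absorb the spikes before they have any effect,
or it can make them blow up. So the question is whether $\omega$ has room for
spikes that the nonlinearity does not see.

We write this as a convex optimization problem for the profile of the control.
Its Lagrange multiplier either certifies that good profiles exist, or yields a
function that vanishes on $\omega$ and obstructs controllability. This
alternative is the reason why the necessary and the sufficient conditions meet.

\subsection{On earlier works}
For an arbitrary nonempty open region, \eqref{sys} is approximately controllable
in $L^2$ when $f$ is globally Lipschitz~\cite{FPZ}, and locally controllable to
trajectories~\cite{FI}. Fern\'andez-Cara and Zuazua~\cite{FZ} proved global
results for $f(s)=o(|s|\log^{3/2}|s|)$. Le Balc'h reached every logarithmic
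exponent below $2$ for model nonlinearities, first in large time~\cite{LB1} and
recently in small time~\cite{LB2}. L\"u and Wang~\cite{LW} treated the odd source
$f(s)=s^3$ on an interval, with boundary control.

On the negative side, power absorption destroys approximate controllability.
This goes back to an example of Bamberger in~\cite{Henry}; see also~\cite{Diaz}.
For logarithmic exponents above $2$, blow-up may be unavoidable
\cite[Thm.~1.1]{FZ} and small-time null controllability may fail
\cite[Thm.~3]{AT}. These results rest on estimates in a ball that the control does
not touch. The case they leave open is that of a dense region with
$|\Omega\setminus\omega|>0$. We know of no earlier treatment of this case, nor of
a place where it is explicitly posed.

The closest positive result for polynomial nonlinearities of arbitrary sign is
the semiglobal stabilization theorem of Rodrigues~\cite{Rod1}. There the
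actuators have small total volume, but their number, and hence the region,
depends on the size of $y_0$. Here one region serves for all data and all times.

Several of our tools have known origins. The exponent $d/(d-2)$ and the space
$W^{2,p'}$ come from the theory of removable singularities~\cite{BV,BP1}. The
duality is modelled on the solvability criterion of Baras and Pierre~\cite{BP2}.
Smooth truncation of potentials, and the description of uniqueness sets for
$W^{2,p'}$ by Bessel capacities, can be found in~\cite[Chs.~3 and~11]{AH}. Composing
a supersolution with a concave function is a device from~\cite{BCMR}, and the
blow-up argument is Kaplan's~\cite{Kaplan}. The cell-by-cell use of rescaled
Poincar\'e inequalities in Section~\ref{S:small} is standard; a second order
version for grids of small regions appears in~\cite[Sect.~4]{Rod2}.

\subsection{Illustrating example. Unions of small balls}
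For $a>1$ and an integer $k_0\ge1$, consider the dense open set
\begin{equation}\label{balls}
 \omega_{a,k_0}=\Omega\cap\bigcup_{k\ge k_0}\ \bigcup_{x\in2^{-k}\mathbb Z^d}B(x,2^{-ak}).
\end{equation}
Its volume tends to zero as $k_0\to\infty$. We shall prove the following in
Section~\ref{S:small}.
\begin{itemize}
\item If $a(d-2)<d$, then \eqref{sys} is globally controllable, in both senses,
for every $f\in C^1(\R)$.
\item If $a(d-2p')<d$, the same holds for every $f$ of growth at most $|s|^p$.
\item If $a(d-2p')>d$ and $k_0$ is large, then all four properties in the Main
Result fail.
\end{itemize}
The threshold $a=d/(d-2)$ is the critical size of holes in~\cite{CM}. We shall
also see that \emph{every} dense open set works for growth $|s|^p$ if and only if
$p(d-2)<d$.

\subsection{Contents and notation}
Section~\ref{S:ass} introduces the growth conditions and the hull. The main
theorem is in Section~\ref{S:main}, and the controllability criteria are in
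Section~\ref{S:global}. Section~\ref{S:small} verifies them on concrete regions,
and Section~\ref{S:final} contains comments. The auxiliary results are proved in
the Appendix.

Sets are identified up to null sets, and $s^\pm=\max\{\pm s,0\}$. We regard a
neighbourhood of $\overline\Omega$ as a subset of a large flat torus $\T$.
Integrals with no domain are over $\T$. Let $S_t$ be the heat semigroup of $\T$
and $S_t^\Omega$ the Dirichlet heat semigroup of $\Omega$. Set
\[
 L=1-\Delta,\qquad G=L^{-1}=\int_0^\infty e^{-t}S_t\,dt\qquad\text{on }\T.
\]
The operator $G$ has a positive kernel, $G1=1$, and $\int Gh=\int h$. It maps
$L^1$ into $W^{1,1}$, and $L^r$ into $W^{2,r}$ for $1<r<\infty$. We shall use
\begin{equation}\label{heat}
\begin{gathered}
 Gh=\int_0^\eta e^{-t}S_th\,dt+e^{-\eta}S_\eta Gh,\\
 |\nabla S_th|\le Ct^{-1/2}S_{2t}|h|,\qquad |S^\Omega_th|\le S_t|h|.
\end{gathered}
\end{equation}
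In particular, $S_\eta Gh\le e^\eta Gh$ if $h\ge0$.

\section{Assumptions}\label{S:ass}
Growth is measured by a function $P$, which we call a \emph{gauge}.

\begin{assumption}\label{A:P}
$P\in C^1([0,\infty))$ is convex, $P(0)=0<P(s)$ for $s>0$, and
$s^{-1-\delta}P(s)$ is nondecreasing for some $\delta>0$.
\end{assumption}

Examples are $s^p$ and $e^s-1-s$. Let $Q(\sigma)=\sup_{s\ge0}(\sigma s-P(s))$ and
$q=1+1/\delta$. For $s,\sigma\ge0$ and $b\ge1$,
\begin{equation}\label{PQ}
 \sigma s\le P(s)+Q(\sigma),\qquad P(bs)\ge b^{1+\delta}P(s),\qquad Q(b\sigma)\le b^qQ(\sigma).
\end{equation}
The last inequality follows from the second by replacing $s$ with $b^{1/\delta}s$
in the supremum. We also have
\[
 P(s)\le P(1)s^{1+\delta}\ \ (s\le1),\qquad P(s)\ge P(1)s^{1+\delta}\ \ (s\ge1),
\]
and $P(s_1+s_2)\le P(2s_1)+P(2s_2)$. The function $Q$ is finite, convex,
nondecreasing and superlinear, with $Q(0)=0$. The function $(k,w)\mapsto wQ(k/w)$
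is convex and homogeneous, hence subadditive, and $wQ(k/w)\le Q(k)$ for $w\ge1$.

\begin{assumption}\label{A:f}
$f\in C^1(\R)$ and $|f(s)|\le C(1+P(C|s|))$ for some $C\ge1$.
\end{assumption}

We denote this class by $\cF_P$. It contains the model absorption and the model
source
\[
 f_{\rm a}(s)=-\operatorname{sign}(s)P(|s|),\qquad f_{\rm s}(s)=P(|s|).
\]

\begin{remark}\label{R:gauge}
If $m$ is positive, continuous and nondecreasing, then
$P(s)=s^2\int_0^{s+1}m$ is a gauge and $P\ge m$ on $[1,\infty)$. Hence every
$f\in C^1(\R)$ belongs to some $\cF_P$.
\end{remark}

\begin{definition}
Let $\cV_P(\omega)$ be the set of $\psi\in L^1$ with compact support in $\Omega$
such that
\[
 \psi=0\ \text{ a.e.\ on }\omega,\qquad\Delta\psi\in L^1,\qquad\int Q(|\Delta\psi|)<\infty.
\]
Choose a sequence $(\psi_j)$ in $\cV_P(\omega)$ for which
$\bigcup_j\{\psi_j\ne0\}$ has maximal measure. The \emph{hull} of $\omega$ is
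$\omega^P=\Omega\setminus\bigcup_j\{\psi_j\ne0\}$. We call $\omega$
\emph{$P$-dense} if $\omega^P=\Omega$, that is, if $\cV_P(\omega)=\{0\}$.
\end{definition}

By maximality, $\omega^P$ is the largest subset of $\Omega$ on which every element
of $\cV_P(\omega)$ vanishes a.e. Thus $\omega\subset\omega^P\subset\overline\omega$.
For $P(s)=s^p$, the Calder\'on--Zygmund inequality shows that $\cV_P(\omega)$
consists of the compactly supported $W^{2,p'}(\Omega)$ functions vanishing a.e.\ on
$\omega$.

\section{The reachable states}\label{S:main}

\begin{theorem}\label{T:main}
Let $P$ satisfy Assumption~\ref{A:P}, let $\omega\subset\Omega$ be measurable, and
let $T>0$ and $y_0\in L^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] For every $f\in\cF_P$, the sets $\cR_f(\omega;T,y_0)$ and
$\cR_f(\omega^P;T,y_0)$ have the same closure in $C_0(\Omega)$.
\item[(ii)] Let $E\subset\Omega$ be measurable. If $\cR_{f_{\rm a}}(E;T,y_0)$ is
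contained in the $L^1$ closure of $\cR_{f_{\rm a}}(\omega;T,y_0)$, then
$|E\setminus\omega^P|=0$.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary results}
We call $\zeta\in\cV_P(\omega)$ a \emph{cut-off} for $\omega$ if $0\le\zeta\le1$
and there is a measurable $V\ge0$ with
\[
 |\Delta\zeta|\le V\zeta\ \text{ a.e.},\qquad\int\zeta Q(V)<\infty.
\]
The first result turns potentials into cut-offs.

\begin{proposition}\label{P:cut}
Let $g\in L^1(\T)$, $g\ge1$, $w=Gg$, and suppose that $\int wQ(g/w)<\infty$. Let
$|h|\le g$ and $u=Gh$. Assume that $u\le0$ a.e.\ on $\omega$, and that $u>0$ on a
subset of positive measure of a measurable set $E\subset\Omega$. Then there is a
cut-off $\zeta$ for $\omega$ with $\int_E\zeta>0$.
\end{proposition}

\begin{corollary}\label{C:cut}
The same conclusion holds if $u,\Delta u\in L^1(\T)$, $\int Q(|\Delta u|)<\infty$,
and $u$ satisfies the sign conditions of Proposition~\ref{P:cut}. In particular,
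it holds whenever $|E\setminus\omega^P|>0$.
\end{corollary}
\begin{proof}
Take $h=Lu$ and $g=1+|h|$. Then $w\ge\max\{1,|u|\}$, so
$g/w\le1+(1+|\Delta u|)/w$. Therefore
$wQ(g/w)\le2^q\bigl(Q(1)w+Q(1+|\Delta u|)\bigr)$, which is integrable. For the last
claim take $u=\pm\psi_j$ with a suitable $j$ and sign.
\end{proof}

The next result provides the profiles $\mu_n$ of our controls, together with
barriers $D_n$ and $R_n$ for the spikes they create. From now on, $\rho$ is the
indicator function of $\omega^P\cup(\T\setminus\Omega)$.

\begin{proposition}\label{P:act}
There are $\mu_n\in L^\infty(\T)$, functions $D_n,R_n$ on $\T$ with bounded
Laplacians, and positive numbers $\eps_n\to0$ and $K_n\to\infty$, such that
$\mu_n\ge0$, $\mu_n=0$ on $\Omega\setminus\omega$, $\mu_n\to\rho$ weakly as
measures on $\T$, and
\begin{gather}
 \eps_n\le R_n\le D_n,\qquad -\eps_n\le G(\mu_n-\rho)\le D_n,\label{act1}\\
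 LR_n\ge P(K_nD_n),\qquad LD_n\ge P(K_nD_n)-1.\label{act2}
\end{gather}
\end{proposition}

Propositions~\ref{P:cut} and~\ref{P:act} are proved in the Appendix. We also use
the comparison principle in the following form.

\begin{lemma}\label{L:comp}
Let $F(t,x,r)$ be measurable, and bounded and Lipschitz in $r$ on bounded sets,
uniformly in $(t,x)$. Let $b\ge0$ be continuous on $[t_0,T]\times\overline\Omega$,
with $\partial_tb$, $\nabla b$ and $\Delta b$ bounded. Suppose that
\[
 |F(t,x,r)|\le(\partial_t-\Delta)b(t,x)\quad\text{whenever }|r|\le b(t,x).
\]
Then the solution of $\partial_tr-\Delta r=F(t,x,r)$, $r|_{\partial\Omega}=0$, with
$|r(t_0)|\le b(t_0)$, exists on $[t_0,T]$ and satisfies $|r|\le b$.
\end{lemma}
\begin{proof}
Replace the last argument of $F$ by its projection onto $[-b,b]$. The new problem
is globally Lipschitz, so it has a solution on $[t_0,T]$. The linear maximum
principle gives $|r|\le b$. Hence this solution solves the original problem.
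\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(i)}
One inclusion is clear. For the other, let $Y$ solve~\eqref{sys} on $[0,T]$ with
region $\omega^P$ and control $\gamma$. We approximate $Y(T)$ using controls on
$\omega$.

\smallskip\noindent\emph{Step 1: reduction to $\gamma\in C_c((0,T)\times\Omega)$.}
Take $\gamma_j\in C_c((0,T)\times\Omega)$, uniformly bounded and converging a.e.\ to
$\gamma$. The Duhamel integral of $1_{\omega^P}(\gamma_j-\gamma)$ tends to zero
uniformly, since it is bounded by a multiple of the $L^r$ norm of
$\gamma_j-\gamma$ for $r>1+d/2$. Truncate $f$ outside
$\{|s|\le\|Y\|_\infty+1\}$ and apply Gronwall's inequality. It follows that, for
large $j$, the corresponding solutions exist on $[0,T]$ and converge uniformly to
$Y$.

So we assume that $\gamma\in C_c((0,T)\times\Omega)$. Let $y_n$ be the solution with
control $\gamma\mu_n$, which is bounded and vanishes outside $\omega$.

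\smallskip\noindent\emph{Step 2: the linear error.} Define
\[
 z_n(t)=\int_0^tS_s^\Omega\bigl[\gamma(t-s)(\mu_n-\rho)\bigr]ds .
\]
We claim that there are numbers $\tau_n\ge0$, $\tau_n\to0$, with
\begin{equation}\label{zn}
 |z_n|\le6\|\gamma\|_\infty D_n+\tau_n\quad\text{in }[0,T]\times\Omega.
\end{equation}
Fix $\eta\in(0,1]$, and let $k_s^\Omega$ be the kernel of $S^\Omega_s$. The functions
$k_s^\Omega(x,\cdot)\gamma(t-s,\cdot)$, with $x\in\overline\Omega$ and
$\eta\le s\le t\le T$, extended by zero, form a compact subset of $C(\T)$. By weak
convergence, the part $s\ge\eta$ of the integral tends to zero uniformly.

Put $U_n=G(\mu_n-\rho)$. By~\eqref{heat} and~\eqref{act1}, the part $s<\eta$ is at
most
\begin{align*}
 e\|\gamma\|_\infty\int_0^\eta e^{-s}S_s(\mu_n+\rho)\,ds
 &\le e\|\gamma\|_\infty\bigl(U_n-e^{-\eta}S_\eta U_n+2\eta\bigr)\\
 &\le e\|\gamma\|_\infty(D_n+\eps_n+2\eta)\le6\|\gamma\|_\infty(D_n+\eta).
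\end{align*}
Since $\eta$ is arbitrary, \eqref{zn} follows.

\smallskip\noindent\emph{Step 3: no blow-up occurs.} By Assumption~\ref{A:f} there
are $\Lambda,K\ge1$ with
\begin{equation}\label{fdiff}
 |f(Y+s)-f(Y)|\le\Lambda|s|+P(K|s|)\qquad\text{for all }s\in\R.
\end{equation}
The function $r=y_n-Y-z_n$ has zero initial and boundary values, and solves
$\partial_tr-\Delta r=f(Y+z_n+r)-f(Y)$. Set
\begin{gather*}
 A=1+6\|\gamma\|_\infty+e^{(\Lambda+2)T},\qquad
 \sigma_n=\Lambda\tau_n+Q(2\Lambda A/K_n)+\tfrac1n,\\
 b=e^{(\Lambda+2)t}(R_n+\sigma_n).
\end{gather*}
Note that $\sigma_n\to0$. By~\eqref{act2},
\begin{equation}\label{bsuper}
 (\partial_t-\Delta)b\ge P(K_nD_n)+\Lambda b+2\sigma_n .
\end{equation}
If $|r|\le b$, then $|z_n+r|\le A(D_n+\sigma_n)$ by~\eqref{act1} and~\eqref{zn}.
In that case \eqref{fdiff} gives
\begin{equation}\label{rhs}
\begin{split}
 |f(Y+z_n+r)-f(Y)|\le{}&\Lambda b+\Lambda AD_n+\Lambda\tau_n\\
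 &+P(2KAD_n)+P(2KA\sigma_n).
\end{split}
\end{equation}
Young's inequality gives
$\Lambda AD_n\le\frac12P(K_nD_n)+\frac12Q(2\Lambda A/K_n)$. For large $n$ we also
have $P(2KAD_n)\le\frac12P(K_nD_n)$ and $P(2KA\sigma_n)\le\sigma_n$. Hence the
right-hand side of~\eqref{rhs} is at most that of~\eqref{bsuper}. By
Lemma~\ref{L:comp}, for large $n$ the solution $y_n$ exists on $[0,T]$ and
\begin{equation}\label{spike}
 |y_n-Y|\le AB_n,\qquad B_n:=D_n+\sigma_n .
\end{equation}
Moreover, for each fixed $K'\ge1$ and all large $n$,
\[
 P(K'B_n)\le P(2K'D_n)+P(2K'\sigma_n)\le P(K_nD_n)+1 .
\]
Thus \eqref{act2} yields
\begin{equation}\label{LB}
 LB_n\ge P(K'B_n)-2\qquad\text{for all large }n.
\end{equation}

\smallskip\noindent\emph{Step 4: the spikes disappear.} By~\eqref{fdiff}
and~\eqref{PQ},
\[
 |f(Y+s)-f(Y)|\le Q(\Lambda)+P(2K|s|).
\]
Put $C_1=3A+Q(\Lambda)+1$. Let $\eta\in(0,T)$ be so small that $\gamma=0$ for
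$t\ge T-\eta$ and $P(4KC_1\eta)\le1$. Let $\kappa>0$, write $t'=t-T+\eta$, and define
\[
 W=\bigl(B_n^{-\delta}+\kappa t'\bigr)^{-1/\delta},\qquad0\le t'\le\eta .
\]
As a function of $B_n$, $W$ is concave, with derivative $(W/B_n)^{1+\delta}\le1$.
Also $\partial_tW=-\frac\kappa\delta W^{1+\delta}$. Using~\eqref{LB} and then the
second inequality in~\eqref{PQ}, we find
\begin{align*}
 (\partial_t-\Delta)W
 &\ge(W/B_n)^{1+\delta}\bigl(P(K'B_n)-2-B_n\bigr)-\tfrac\kappa\delta W^{1+\delta}\\
 &\ge P(K'W)-2-W-\tfrac\kappa\delta W^{1+\delta}.
\end{align*}
Choose $K'\ge8KA$, depending on $\kappa$, such that
$s+\frac\kappa\delta s^{1+\delta}\le1+\frac12P(K's)$ for all $s\ge0$. This is
possible because $P(s)\ge P(1)s^{1+\delta}$ for $s\ge1$. Then, for large $n$, the
function $b=AW+C_1t'$ satisfies
\begin{align*}
 (\partial_t-\Delta)b&\ge\tfrac A2P(K'W)+Q(\Lambda)+1\\
 &\ge Q(\Lambda)+P(4KAW)+P(4KC_1\eta)\ge Q(\Lambda)+P(2Kb).
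\end{align*}
On $[T-\eta,T]$ both controls vanish, and $|y_n-Y|\le b$ at $t'=0$
by~\eqref{spike}. Lemma~\ref{L:comp}, applied to $y_n-Y$, gives
\[
 \limsup_{n\to\infty}\|y_n(T)-Y(T)\|_\infty\le A(\kappa\eta)^{-1/\delta}+C_1\eta .
\]
Let $\kappa\to\infty$ and then $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{T:main}(ii)}\label{sS:obstr}
Let $\zeta$ be a cut-off for $\omega$ and put $C_\zeta=\frac12\int\zeta Q(4V)$, which
is finite by~\eqref{PQ}. For bounded measurable $z$, Young's inequality gives
\begin{equation}\label{young}
 \int|z||\Delta\zeta|\le\tfrac12\int\zeta P(|z|/2)+C_\zeta .
\end{equation}
Solutions of~\eqref{sys} belong to $C([0,T];L^1(\Omega))$. For $t>0$ their time
derivative and second space derivatives are locally in every $L^r$, $r<\infty$.
For $z\in W^{2,r}_{\rm loc}(\Omega)$ with $r>d$, mollification gives
$\int\zeta\Delta z=\int z\Delta\zeta$. This justifies the integrations by parts
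below.

Take $f=f_{\rm a}$. By the maximum principle all solutions are global, and
\[
 \|y(t)\|_\infty\le\|y_0\|_\infty+\int_0^t\|v(s)\|_\infty\,ds .
\]
Let $u$ be the uncontrolled solution from $y_0$, let $y$ be any solution from $y_0$
controlled on $\omega$, and put $\xi=y-u$. For $j(s)=(s^2+\eps^2)^{1/2}$ we have
\[
 (\partial_t-\Delta)j(\xi)\le j'(\xi)\bigl(f(y)-f(u)+1_\omega v\bigr).
\]
Multiply by $\zeta$, which removes the control, integrate, and let $\eps\to0$. Since
$f$ is decreasing,
\[
 \int\zeta|\xi(t)|\le\int_0^t\!\!\int\bigl(|\xi||\Delta\zeta|-\zeta|f(y)-f(u)|\bigr).
\]
Now $|f(y)-f(u)|\ge P(|\xi|/2)$. If $y$ and $u$ have the same sign, this follows
from the superadditivity of $P$. Otherwise it follows from
$\max\{|y|,|u|\}\ge|\xi|/2$. By~\eqref{young},
\begin{equation}\label{obstr}
 \int\zeta\,|y(t)-u(t)|\le C_\zeta t\qquad\text{for every control on }\omega .
\end{equation}

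Suppose that $|E\setminus\omega^P|>0$. By Corollary~\ref{C:cut} we can take $\zeta$
with $\int_E\zeta>0$. Choose $M$ with $M\int_E\zeta>C_\zeta T$. Apply on $E$ the
control equal to $M/\eta$ for $t\in(T-\eta,T)$ and to zero before. The corresponding
solutions $y^\eta$ are bounded by $\|y_0\|_\infty+M$. Hence Duhamel's formula gives
$y^\eta(T)-u(T)\to M1_E$ in $L^1$ as $\eta\to0$. For small $\eta$, the state
$y^\eta(T)$ violates~\eqref{obstr} at $t=T$. As that inequality is preserved under
$L^1$ limits, $y^\eta(T)$ is not in the $L^1$ closure of
$\cR_{f_{\rm a}}(\omega;T,y_0)$. \qed

\section{Global controllability}\label{S:global}

\begin{theorem}\label{T:global}
For a gauge $P$ and a measurable $\omega\subset\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\omega$ is $P$-dense.
\item[(b)] System~\eqref{sys} is globally approximately controllable for every $f\in\cF_P$.
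\item[(c)] $\cR_{f_{\rm a}}(\omega;T,y_0)$ is dense in $L^1(\Omega)$ for some $T>0$ and some $y_0$.
\item[(d)] There is $T>0$ such that $\cR_{f_{\rm s}}(\omega;T,y_0)\ne\emptyset$ for every $y_0$.
\end{enumerate}
If $\omega$ has nonempty interior, they are also equivalent to each of the following.
\begin{enumerate}
\item[(e)] System~\eqref{sys} is globally controllable to trajectories for every $f\in\cF_P$.
\item[(f)] $0\in\cR_{f_{\rm a}}(\omega;T,1)$ for every $T>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:all}
For a measurable $\omega\subset\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] No nonzero function of $H^1_0(\Omega)$ vanishes a.e.\ on $\omega$.
\item[(b)] $\omega$ is $P$-dense for every gauge $P$.
\item[(c)] System~\eqref{sys} is globally approximately controllable for every $f\in C^1(\R)$.
\end{enumerate}
If $\omega$ has nonempty interior, they are also equivalent to global
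controllability to trajectories for every $f\in C^1(\R)$.
\end{theorem}

We need the following known local result; see~\cite{FI,FZ}. The Appendix recalls
how it follows from the linear theory.

\begin{proposition}\label{P:local}
Let $\omega$ have nonempty interior, let $f\in C^1(\R)$, and let $\widehat y$
solve~\eqref{sys} on $[0,T]$ with control $\widehat v$. There is $\eps>0$ such that
$\widehat y(T)\in\cR_f(\omega;T,y_0)$ whenever $\|y_0-\widehat y(0)\|_\infty<\eps$.
\end{proposition}

\subsection{Proof of Theorem~\ref{T:global}}
Assume (a) and let $y_1\in C_c^\infty(\Omega)$. The function
$Y=(1-\frac tT)S_t^\Omega y_0+\frac tTy_1$ is bounded, and so is
$\partial_tY-\Delta Y-f(Y)$. Thus $y_1\in\cR_f(\Omega;T,y_0)$, and
Theorem~\ref{T:main}(i) gives (b). Clearly (b) implies (c) and (d).
Theorem~\ref{T:main}(ii) with $E=\Omega$ shows that (c) implies (a).

Suppose that (a) fails. Corollary~\ref{C:cut} gives a cut-off $\zeta$ with
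$m=\int\zeta>0$. Let $y$ solve~\eqref{sys} with $f=f_{\rm s}$ and any control, and
put $\bar y(t)=m^{-1}\int\zeta y(t)$. By~\eqref{young} and Jensen's inequality,
\[
 \bar y'=\frac1m\int\bigl(y\Delta\zeta+\zeta P(|y|)\bigr)
 \ge\tfrac12P(|\bar y|)-\frac{C_\zeta}m .
\]
Take for $y_0$ a constant $M>0$ with $P(M)>4C_\zeta/m$. Then $\bar y$ increases and
$\bar y'\ge\frac14P(\bar y)$. So the solution blows up no later than
$4\int_M^\infty ds/P(s)$, whatever the control. This time tends to zero as
$M\to\infty$, hence (d) fails.

Property (f) fails too. Indeed, let $f=f_{\rm a}$ and $y_0=1$. If $y(T)=0$, then
\eqref{obstr} gives $\int\zeta|u(T)|\le C_\zeta T$. This is false for small $T$,
because the left-hand side tends to $m$.

Finally, let $\omega$ have nonempty interior and assume (b). Steer $y_0$ close to
$\widehat y(T/2)\in C_0(\Omega)$ at time $T/2$, and apply Proposition~\ref{P:local} on
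$[T/2,T]$. This proves (e). Taking $\widehat y=0$ shows that (e) implies (f). \qed

\subsection{Proof of Theorem~\ref{T:all}}
By Theorem~\ref{T:global} and Remark~\ref{R:gauge}, it is enough to prove that (a)
and (b) are equivalent. If (b) fails, there is a nonzero cut-off $\zeta$.
Mollification gives $\int|\nabla\zeta|^2\le\|\zeta\|_\infty\|\Delta\zeta\|_{L^1}$.
Thus $\zeta\in H^1_0(\Omega)$, and (a) fails.

Conversely, suppose that $X=\{u\in H^1_0(\Omega):u=0\text{ a.e.\ on }\omega\}$ is not
$\{0\}$. Let $u\in X$ satisfy $\int_\Omega\nabla u\cdot\nabla\theta=\int_\Omega\theta$
for all $\theta\in X$. We have $u\ne0$, since $X$ is stable under
$\theta\mapsto|\theta|$. Testing with $\theta=\chi u$, $\chi\in C_c^\infty(\Omega)$,
gives
\[
 \Delta(u^2)=2|\nabla u|^2-2u\in L^1(\Omega).
\]
Also $u^2\in W^{1,1}(\Omega)$. So, for a suitable $\chi$, the function
$\psi=\chi u^2$ is nonzero, vanishes on $\omega$, and has $F=|\Delta\psi|\in L^1$.

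Choose $s_j\uparrow\infty$ with $\int_{\{F>s_j\}}F\le2^{-j}$ for $j\ge1$. By
Remark~\ref{R:gauge} there is a gauge with $P(j)\ge js_j$ for all $j$. For
$\sigma\le s_j$ we have $\sigma s-P(s)\le0$ when $s\ge j$, and so
$Q(\sigma)\le j\sigma$. Therefore
$\int Q(F)\le\int F+\sum_j(j+1)2^{-j}<\infty$. Thus $\psi\in\cV_P(\omega)$, and (b)
fails. \qed

\section{Regions of small volume}\label{S:small}
In this section, \emph{$p$-dense} means $P$-dense for $P(s)=s^p$.

\subsection{Dense open sets}
\begin{proposition}
Every dense open subset of $\Omega$ is $p$-dense if and only if $p(d-2)<d$.
\end{proposition}
\begin{proof}
The inequality is equivalent to $2p'>d$. If it holds, $W^{2,p'}$ functions are
continuous, and the claim is immediate.

Otherwise $d\ge3$ and $p'\le d/2$. Let $\beta\ge0$ be a function on $\T$ that is
smooth away from $0$ and equals $\log\log(1/|x|)$ near $0$. Then
$\beta\in W^{2,d/2}(\T)$. For a dense sequence $(x_j)$ in $\Omega$ and $c>0$, put
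\[
 \Gamma=c\sum_j2^{-j}\beta(\cdot-x_j),\qquad\omega=\{x\in\Omega:\Gamma(x)>1\}.
\]
As $\Gamma$ is lower semicontinuous and infinite at each $x_j$, the set $\omega$ is
open and dense. For small $c$, the function $u=1-\Gamma\in W^{2,p'}(\T)$ is positive
on a subset of $\Omega$ of positive measure. It is negative on $\omega$. By
Corollary~\ref{C:cut}, $\omega$ is not $p$-dense.
\end{proof}

\subsection{A sharp density condition}
\begin{proposition}\label{P:dens}
Let $\theta\ge d$ and $c>0$. Suppose that, for a sequence of values $r\to0$,
\[
 |\omega\cap I|\ge cr^\theta\quad\text{for every cube $I\subset\Omega$ of the grid of side $r$.}
\]
If $\theta(d-2)<d^2$, then $\omega$ is $P$-dense for every gauge. If
$\theta(d-2p')<d^2$, then $\omega$ is $p$-dense.
\end{proposition}
\begin{proof}
We write $u_I$ for the mean of $u$ over $I$. In the first case, choose
$s\in(2,\infty)$ with $s(d-2)\le2d$ and $s+d>\theta$. If $u\in H^1_0(\Omega)$
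vanishes on $\omega$, the rescaled Sobolev--Poincar\'e inequality gives
\[
 |\omega\cap I|^{1/s}|u_I|\le\|u-u_I\|_{L^s(I)}\le Cr^{1-d/2+d/s}\|\nabla u\|_{L^2(I)}.
\]
Hence
$\sum_Ir^d|u_I|^2\le Cr^{2(s+d-\theta)/s}\|\nabla u\|_{L^2}^2\to0$. The sum converges
to $\|u\|_{L^2}^2$, so $u=0$. Now apply Theorem~\ref{T:all}.

In the second case we may assume that $d\ge3$, by the first. Choose
$\alpha\in(1,p']$ with $2\alpha<d$ and $\theta(d-2\alpha)<d^2$, and let
$1/s=1/\alpha-2/d$. Let $\psi\in W^{2,p'}(\Omega)$ have compact support and vanish on
$\omega$. Put $l(x)=\psi_I+(\nabla\psi)_I\cdot(x-x_I)$, where $x_I$ is the centre of
$I$. Both $\psi-l$ and its gradient have zero mean on $I$. So
$\|\psi-l\|_{L^s(I)}\le C\|\nabla^2\psi\|_{L^\alpha(I)}$, with $C$ independent of $r$.
Restricting to $\omega\cap I$ gives
\[
 |\psi_I|\le Cr|(\nabla\psi)_I|+C|\omega\cap I|^{-1/s}\|\nabla^2\psi\|_{L^\alpha(I)} .
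\]
Consequently,
\[
 \sum_Ir^d|\psi_I|^\alpha\le Cr^\alpha\|\nabla\psi\|_{L^\alpha}^\alpha
 +Cr^{d-\theta(d-2\alpha)/d}\|\nabla^2\psi\|_{L^\alpha}^\alpha\longrightarrow0 ,
\]
and $\psi=0$.
\end{proof}

The set~\eqref{balls} satisfies the hypothesis with $r=2^{-k}$ and $\theta=ad$. Its
volume is at most $C\sum_{k\ge k_0}2^{-kd(a-1)}$. Together with
Theorems~\ref{T:global} and~\ref{T:all}, this proves the first two claims of the
illustrating example.

For the third claim, let $a(d-2p')>d$. Fix $\chi\in C_c^\infty(B(0,2))$ with
$\chi\ge0$ and $\chi=1$ on $B(0,1)$. Let $\Gamma_k$ be the sum of the functions
$\chi(2^{ak}(\cdot-x))$ over those $x\in2^{-k}\mathbb Z^d$ for which $B(x,2^{-ak})$
meets $\Omega$. For large $k$ their supports are disjoint, and
\[
 \|\Gamma_k\|_{W^{2,p'}}^{p'}\le C2^{k(d-a(d-2p'))}.
\]
So $\sum_{k\ge k_0}\Gamma_k$ is small in $W^{2,p'}(\T)$ for large $k_0$. Corollary
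\ref{C:cut}, with $u=1-\sum_{k\ge k_0}\Gamma_k$, shows that $\omega_{a,k_0}$ is not
$p$-dense. In particular, neither upper bound for $\theta$ in
Proposition~\ref{P:dens} can be increased.

\section{Final remarks}\label{S:final}

\subsection{On exponential nonlinearities}
For $P(s)=e^s-1-s$ we have $Q(\sigma)=(1+\sigma)\log(1+\sigma)-\sigma$. So the
relevant functions are those with $\Delta\psi\in L\log L$. If $\omega$ is $P$-dense,
then~\eqref{sys} is globally approximately controllable for $f(y)=\pm e^y$. For the
minus sign the condition is also necessary. Indeed, $f(s)\le-P(s)$ for $s\ge0$, and
the computation of Section~\ref{sS:obstr}, with convex approximations of $s^+$ in
place of $j$, gives $\int\zeta y^+(t)\le\int\zeta y_0^++C_\zeta t$.

\subsection{On individual nonlinearities}
The conditions are necessary for the classes of nonlinearities considered, and for
$f_{\rm a}$ and $f_{\rm s}$. We do not claim that they are necessary for each member
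of a class. The result of~\cite{LW} shows that odd sources behave differently.

\subsection{On what remains open}
Exact controllability is obtained only when $\omega$ has an interior point, because
of Proposition~\ref{P:local}. The profiles $\mu_n$ come from a duality argument, and
we give no bound for the size of the controls. Regions that move in time are not
covered.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}

\subsection{Proof of Proposition~\ref{P:cut}}
Note that $w\ge1$ and $|u|\le w$. Put $\mathcal E=\int wQ(g/w)$.

\smallskip\noindent\emph{Step 1: a gradient estimate.} We show, without using the
sign conditions on $u$, that for $M\ge1$
\begin{equation}\label{grad}
 \int_{\{w\le M\}}Q(|\nabla u|^2)\le C(1+\mathcal E),\qquad C=C(M,P,\T).
\end{equation}
For $\lambda\ge1$ write $h=h_1+h_2$, where $h_1$ is the pointwise projection of $h$
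onto $[-\lambda w,\lambda w]$. Then $|h_1|\le\lambda w$, $|Gh_1|\le w$ and
$|h_2|\le(g-\lambda w)^+$. We have $S_{2t}w\le e^2w$ for $t\le1$. So \eqref{heat},
with $\eta=1/\lambda$, gives
\[
 |\nabla Gh_1|\le C\lambda\int_0^{1/\lambda}t^{-1/2}S_{2t}w\,dt
 +C\lambda^{1/2}S_{2/\lambda}w\le C\lambda^{1/2}w .
\]
For $0\le k\in L^1$ we have $\int_{\{Gk\le M\}}|\nabla Gk|^2\le M\int k$. For bounded
$k$ this follows by testing $L(Gk)=k$ with $\min\{Gk,M\}$, and the general case
follows by approximation. We apply it to $k=h_2^\pm$. Since $Gh_2^\pm\le w$,
\[
 \int_{\{w\le M\}}|\nabla Gh_2|^2\le2M\int(g-\lambda w)^+ .
\]
Thus, for a constant $C_2\ge1$ independent of $\lambda$, the function
$F=|\nabla u|^2/C_2$ satisfies
\[
 \int_{\{w\le M\}}(F-\lambda)^+\le\int w\,(g/w-\lambda)^+\qquad\text{for all }\lambda\ge1 .
\]
Since $Q$ is convex and nondecreasing, there is a nonnegative measure $\nu$ on
$[1,\infty)$ with $(Q(\sigma)-Q(1))^+=\int(\sigma-\lambda)^+d\nu(\lambda)$ for all
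$\sigma\ge0$. Integrating against $\nu$ gives
$\int_{\{w\le M\}}Q(F)\le Q(1)|\T|+\mathcal E$. Now \eqref{grad} follows
from~\eqref{PQ}. Taking $h=g$, it also holds with $w$ in place of $u$.

\smallskip\noindent\emph{Step 2: truncation.} Let $H(s)=e^{-1/s}$ for $s>0$, and
$H(s)=0$ otherwise. Choose $M\ge1$ and $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$,
such that
\[
 \vartheta=\chi\,H(u)\,H(M-w)
\]
is positive on a subset of $E$ of positive measure. Fix an integer $N\ge2q>2$, and
put $\zeta=\vartheta^N$. Then $0\le\zeta\le1$, $\zeta=0$ a.e.\ on $\omega$, and
$\int_E\zeta>0$.

We check that $\Delta\zeta$ is given by the chain rule. Apply $S_{1/j}$ to
$g,h,w,u$, obtaining smooth functions $g_j,h_j,w_j,u_j$. They satisfy the
assumptions of Step~1, and $\int w_jQ(g_j/w_j)\le\mathcal E$ by Jensen's inequality.
Let $\zeta_j$ be defined as $\zeta$, with $u_j,w_j$ in place of $u,w$. Along a
subsequence, $u_j$, $w_j$, their gradients and their Laplacians converge in $L^1$
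and a.e. Hence all terms of $\Delta\zeta_j$ converge in $L^1$, except possibly
those quadratic in the gradients. These converge a.e.\ and are bounded by
$C1_{\{w_j\le M\}}(|\nabla u_j|^2+|\nabla w_j|^2)$. By~\eqref{grad} and the
superlinearity of $Q$ they are uniformly integrable, so they converge in $L^1$ as
well.

The chain rule now gives
\[
 |\Delta\zeta|\le\vartheta^{N-2}\Upsilon,\qquad
 \Upsilon=C1_{\{w\le M\}}\bigl(1+g+|\nabla u|^2+|\nabla w|^2\bigr),
\]
where we used $|\Delta u|,|\Delta w|\le w+g$. On $\{w\le M\}$ we have
$Q(g)\le M^qwQ(g/w)$. Together with~\eqref{grad} and~\eqref{PQ}, this shows that
$\int Q(\Upsilon)<\infty$. In particular $\zeta\in\cV_P(\omega)$. Put
$V=\Upsilon/\vartheta^2$ where $\vartheta>0$, and $V=0$ elsewhere. Then
$|\Delta\zeta|\le V\zeta$ and
$\zeta Q(V)\le\vartheta^{N-2q}Q(\Upsilon)\le Q(\Upsilon)$. \qed

\subsection{Proof of Proposition~\ref{P:act}}
Fix $n\ge2$ and let $\Phi(s)=P(ns^+)$. Let $\mathcal C$ be the convex set of pairs
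$(\mu,h)\in L^\infty(\T)^2$ with $\mu\ge0$ and $\mu=0$ on $\Omega\setminus\omega$. Define
\begin{equation}\label{prog}
 m=\sup\Bigl\{\int\mu\ :\ (\mu,h)\in\mathcal C,\quad h+\rho-\mu-\Phi(Gh)\ge0\Bigr\}.
\end{equation}

\smallskip\noindent\emph{Step 1: $m\ge\int\rho$.} We may assume that $m<\infty$. The
constraint in~\eqref{prog} is concave. For $\mu=0$ and $h$ a small positive
constant, it holds with a positive lower bound. We use the Lagrange multiplier
theorem~\cite[Sect.~8.3, Thm.~1]{Lu}: a concave program with finite value, whose
constraint takes a value in the interior of the positive cone, has a nonnegative
multiplier. So there is a positive functional $\ell$ on $L^\infty(\T)$ with
\begin{equation}\label{lagr}
 \int\mu+\ell\bigl(h+\rho-\mu-\Phi(Gh)\bigr)\le m\qquad\text{for all }(\mu,h)\in\mathcal C .
\end{equation}

Take $\mu=0$ and $h=t1_E$ with $t>0$. As $|E|\to0$ we have $\|G1_E\|_\infty\to0$, so
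$\limsup\ell(1_E)\le m/t$. Since $t$ is arbitrary, $\ell(1_E)\to0$ as $|E|\to0$. By
the Radon--Nikodym theorem, $\ell$ is integration against some $\varphi\in L^1$,
$\varphi\ge0$. Taking $h=0$ and large $\mu$ in~\eqref{lagr}, we find
\begin{equation}\label{phi1}
 \varphi\ge1\quad\text{a.e.\ on }\omega\cup(\T\setminus\Omega).
\end{equation}

Next take $\mu=0$ and $h=LZ$ with $Z$ smooth. For the distribution $k=L\varphi$ we
obtain
\begin{equation}\label{dual}
 \langle k,Z\rangle-\int\varphi\,\Phi(Z)\le m':=m-\int\varphi\rho .
\end{equation}
The choice $Z=0$ gives $m'\ge0$. Large multiples of functions $Z\le0$ show that $k$
is a nonnegative measure. By bounded approximation, a.e.\ with respect to $k+dx$,
\eqref{dual} extends to bounded Borel functions $Z$. Large multiples of indicators
of null sets then show that $k\in L^1$. So $\varphi=Gk$, and $\varphi>0$ because
$k\ne0$ by~\eqref{phi1}.

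For an integer $j$, let $Z(x)$ be the smallest maximizer of
$s\mapsto k(x)s-\varphi(x)P(ns)$ on $[0,j]$. Insert it in~\eqref{dual} and let
$j\to\infty$. Monotone convergence gives $\int\varphi Q(k/(n\varphi))\le m'$. By
\eqref{PQ}, $\int\varphi Q(k/\varphi)<\infty$.

Now put $g=1+k$ and $h=1-k$, so that $w=1+\varphi$ and $u=1-\varphi$. By
subadditivity, $wQ(g/w)\le Q(1)+\varphi Q(k/\varphi)$. By~\eqref{phi1}, $u\le0$ on
$\omega$. If $u$ were positive on a subset of $\omega^P$ of positive measure,
Proposition~\ref{P:cut} would give an element of $\cV_P(\omega)$ that does not
vanish a.e.\ on $\omega^P$. This is impossible. Hence $\varphi\ge1$ a.e.\ on
$\{\rho=1\}$, and
\[
 m=m'+\int\varphi\rho\ge\int\rho .
\]

\smallskip\noindent\emph{Step 2: convergence.} Choose $(\mu_n,h_n)$ satisfying the
constraints in~\eqref{prog}, with $\int\mu_n\ge\int\rho-\frac1n$. Put
\[
 Z_n=Gh_n,\qquad J_n=h_n+\rho-\mu_n\ge P(nZ_n^+)\ge0 .
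\]
Young's inequality gives $nZ_n^+\le J_n+Q(1)$. Therefore
\[
 \int J_n\le\int Z_n+\frac1n\le\frac1n\int J_n+\frac{Q(1)|\T|+1}n .
\]
It follows that $\int J_n\to0$ and $\int Z_n^+\to0$. The first inequality also gives
$\int Z_n\ge-\frac1n$, so $Z_n\to0$ in $L^1$. Hence
\[
 U_n:=G(\mu_n-\rho)=Z_n-GJ_n\longrightarrow0\quad\text{in }L^1 .
\]
Thus $\mu_n=\rho+LU_n$ converges to $\rho$ in distributions. As $\mu_n\ge0$, it
converges weakly as measures.

By~\eqref{heat} and $\mu_n-\rho\ge-1$, we have
$U_n\ge-\eta-\|S_\eta U_n\|_\infty$ for every $\eta>0$. For fixed $\eta$ the last
norm tends to zero. So there are positive $\eps_n\to0$ with $U_n\ge-\eps_n$.

\smallskip\noindent\emph{Step 3: the barriers.} Define
\[
 K_n=\min\bigl\{n/2,\ \eps_n^{-\delta/(2+2\delta)}\bigr\},\qquad
 D_n=Z_n+2\eps_n,\qquad R_n=GJ_n+\eps_n .
\]
We have $-\eps_n\le U_n\le Z_n\le D_n$ and
$\eps_n\le R_n=Z_n-U_n+\eps_n\le D_n$. This is~\eqref{act1}. Since
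$P(s)\le P(1)s^{1+\delta}$ for $s\le1$, we have $P(4K_n\eps_n)\le\eps_n$ after
discarding finitely many $n$. Consequently,
\[
 P(K_nD_n)\le P(nZ_n^+)+P(4K_n\eps_n)\le J_n+\eps_n=LR_n .
\]
Finally, $LD_n=J_n+\mu_n-\rho+2\eps_n\ge P(K_nD_n)-1$. This is~\eqref{act2}. \qed

\subsection{Proof of Proposition~\ref{P:local}}
Let $\omega_0\subset\omega$ be an open ball. We use the following result
from~\cite[Sect.~3]{FZ}. For every $M$ there is $C=C(\Omega,\omega_0,T,M)$ such that,
if $\|c\|_{L^\infty((0,T)\times\Omega)}\le M$ and $z_0\in L^2(\Omega)$, then there is a
control $v$ with
\begin{equation}\label{lin}
\begin{gathered}
 \partial_tz-\Delta z=cz+1_{\omega_0}v,\qquad z|_{\partial\Omega}=0,\qquad z(0)=z_0,\\
 z(T)=0,\qquad\|v\|_\infty\le C\|z_0\|_{L^2}.
\end{gathered}
\end{equation}

Put $z_0=y_0-\widehat y(0)$ and
$\mathcal B=\{\xi\in L^2((0,T)\times\Omega):|\xi|\le1\}$. For $\xi\in\mathcal B$, let
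$c_\xi=\int_0^1f'(\widehat y+s\xi)\,ds$. These functions are bounded by a common $M$.
Let $\Sigma(\xi)$ be the set of all $z$ satisfying~\eqref{lin} with $c=c_\xi$ and some
$v$. It is nonempty and convex.

If $\|z_0\|_\infty$ is small, the maximum principle gives
$\Sigma(\xi)\subset\mathcal B$. By the energy estimate, all these sets lie in one
compact subset of $L^2$. The graph of $\Sigma$ is closed, since along subsequences
the potentials converge boundedly a.e.\ and the controls converge weakly-$*$. The
Kakutani--Fan--Glicksberg theorem gives $z\in\Sigma(z)$. Then $y=\widehat y+z$
solves~\eqref{sys} with control $\widehat v+1_{\omega_0}v$, and
$y(T)=\widehat y(T)$. \qed

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AT} S. Ani\c ta and D. Tataru, Null controllability for the dissipative semilinear heat equation, \emph{Appl. Math. Optim.} 46 (2002), 97--105.
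\bibitem{BP1} P. Baras and M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, \emph{Ann. Inst. Fourier} 34 (1984), 185--206.
\bibitem{BP2} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.
\bibitem{BV} H. Brezis and L. V\'eron, Removable singularities for some nonlinear elliptic equations, \emph{Arch. Rational Mech. Anal.} 75 (1980), 1--6.
\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Coll\`ege de France Seminar, Vol.~II}, Pitman, 1982.
\bibitem{Diaz} J.~I. D\'iaz, Obstruction and some approximate controllability results for the Burgers equation and related problems, in \emph{Control of Partial Differential Equations and Applications}, Dekker.
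\bibitem{FPZ} C. Fabre, J.-P. Puel and E. Zuazua, Approximate controllability of the semilinear heat equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995), 31--61.
\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, Null and approximate controllability for weakly blowing up semilinear heat equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 583--616.
\bibitem{FI} A.~V. Fursikov and O.~Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.
\bibitem{Henry} J. Henry, \emph{\'Etude de la contr\^olabilit\'e de certaines \'equations paraboliques non lin\'eaires}, thesis, Universit\'e Paris VI, 1978.
\bibitem{Kaplan} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.
\bibitem{LB1} K. Le Balc'h, Global null-controllability and nonnegative-controllability of slightly superlinear heat equations, arXiv:1810.12232.
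\bibitem{LB2} K. Le Balc'h, Small-time global null-controllability of slightly superlinear heat equations beyond the $3/2$ barrier, arXiv:2612.28706.
\bibitem{LW} Q. L\"u and Y. Wang, Small-time global exact controllability to trajectories for the one-dimensional cubic heat equation, arXiv:2612.36364.
\bibitem{Lu} D.~G. Luenberger, \emph{Optimization by Vector Space Methods}, Wiley, 1969.
\bibitem{Rod1} S.~S. Rodrigues, Semiglobal exponential stabilization of nonautonomous semilinear parabolic-like systems, arXiv:1903.07667.
\bibitem{Rod2} S.~S. Rodrigues, Semiglobal oblique projection exponential dynamical observers for nonautonomous semilinear parabolic-like equations, arXiv:2011.05222.
\end{thebibliography}
\end{document}
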